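# QUENCHED SURVIVAL AND LOCALIZATION FOR A RANDOM WALK AMONG RANDOM INTERLACEMENTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** A simple random walk on $\mathbb Z^d$, $d\ge3$, is killed when it meets a frozen sample of random interlacements. For every level below the percolation threshold of the vacant set, we find the almost sure asymptotics of the logarithm of the survival probability up to time $n$. Its order is $n/(\log n)^{2/(d-2)}$ and the constant is explicit. We then show that the surviving walk reaches, in time $o(n)$, a single Euclidean ball chosen by the environment, and we identify its limit law in that ball. This solves, at fixed level, the quenched problem for a polymer in a melt raised by Asselah and Schapira.

## 0 Introduction

This article concerns a simple random walk that has to avoid random interlacements on $\mathbb Z^d$, $d\ge3$. Asselah and Schapira [3] proposed it as a model for a polymer immersed in a melt of other polymers. Their estimates apply to the annealed version, where the interlacements are averaged out and the walk is penalized by the capacity of its range. They state the quenched version, where the interlacements are frozen, as an open problem. We treat it in all dimensions and at every fixed level below the percolation threshold of the vacant set.

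Here are the results. Let $\mathcal I$ denote the random interlacements at level $u$, with law $\mathbb P$, and let $\mathcal V=\mathbb Z^d\setminus\mathcal I$, see [20]. With $u_*$ the critical level for the percolation of $\mathcal V$, we assume throughout that
$$0<u<u_*. \tag{0.1}$$
Then $\mathcal V$ has a unique infinite cluster $\mathcal C_\infty$, and we set $\mathbb P_0=\mathbb P[\,\cdot\mid0\in\mathcal C_\infty]$. Let $P_x$ be the law of the discrete time simple random walk $X$ started at $x$, and put
$$H=\inf\{t\ge0;\,X_t\in\mathcal I\},\qquad Z_n=P_0[H>n],\qquad Q_n=P_0[\,\cdot\mid H>n]. \tag{0.2}$$
Let $\mathbb B$ be the Euclidean unit ball. Write $\mu_d$ for the principal Dirichlet eigenvalue in $\mathbb B$ of $-\frac1{2d}$ times the Laplacian, and $\varphi_{\mathbb B}\ge0$ for the $L^2$-normalized eigenfunction, extended by zero. With $a_d=\frac d2\Gamma(\frac d2-1)\pi^{-d/2}$, define
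$$\rho_n=\Big(\frac{d\,a_d\log n}{u}\Big)^{\frac1{d-2}},\qquad\lambda_n=\frac{\mu_d}{\rho_n^2}. \tag{0.3}$$
Theorem 3.1 states that
$$\mathbb P_0\text{-a.s.},\qquad\log Z_n\sim-n\lambda_n. \tag{0.4}$$
For $d=3$ the right-hand side is $-\frac{2\pi^4u^2}{243}\,\frac n{(\log n)^2}$.

The main result is Theorem 5.1. It provides sites $x_n$, depending only on the interlacements, with $|x_n|=n^{1-o(1)}$, such that for $0<\eta<1$, in $\mathbb P_0$-probability,
$$Q_n\big[|X_t-x_n|\le c\rho_n\log n\ \text{ for all }\eta n\le t\le n\big]\to1, \tag{0.5}$$
$$\text{under }Q_n,\qquad\frac{X_{[\eta n]}-x_n}{\rho_n}\Rightarrow\varphi_{\mathbb B}^2\,dz,\qquad\frac{X_n-x_n}{\rho_n}\Rightarrow\frac{\varphi_{\mathbb B}\,dz}{\int\varphi_{\mathbb B}}. \tag{0.6}$$

For independent obstacles, the counterpart of (0.4) has order $n/(\log n)^{2/d}$. It is due to Sznitman in the continuum, see [19], and to Antal [2] on the lattice. Localization in one ball was obtained by Ding and Xu [7], [8], and the limit laws by Ding, Fukushima, Sun and Xu [6]. The general link between eigenvalue tails and quenched survival is discussed in [13]. Closer to our medium, Goodman and den Hollander [14] showed that capacity governs the extremal holes left by Brownian motion on a torus. Andres and Prévost [1] proved exponential decay of Green functions under correlated killing. We know of no earlier result of the form (0.4), (0.5) or (0.6) for interlacements.

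Two difficulties come from the fact that the obstacles are infinite paths. The first is to assign a cost to a *clearing*, meaning a level set of an eigenfunction. Clearings are irregular and too numerous for a union bound. We follow the idea with which Sznitman handles the bubble set in Section 3 of [21]. One builds a union of boxes with few possible shapes, whose equilibrium potential is large on most of the irregular set, and one charges its capacity. In [21] the potential exceeds a constant $c_0<1$. Here the Dirichlet energy of the eigenfunction lets us reach the value $1$ with only two scales. The set of boxes where interlacements are scarce has no such regularity. As in [21], we extract from it a sparse family on which capacity is nearly additive, a device due to Asselah and Schapira [4].

The second difficulty is to exclude a tie between distant clearings. As in [8], we break ties through the randomness of their positions. The medium cannot be resampled independently in a box, so we resample all the trajectories that visit the box. We show that this changes the relevant logarithms of probabilities by at most $n^{1-c}$. A tie then forces the clearing to lie near one level set of the cost of travel. These level sets are porous, hence of small volume, much like spheres in doubling geodesic spaces [22]. No concentration estimate for the cost of travel is needed.

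Section 1 fixes notation and lists the known results we use. Section 2 contains the coarse graining. Section 3 proves (0.4) and describes the favorable regions, called islands. Section 4 shows that one island dominates, and Section 5 proves (0.5) and (0.6).

The letters $c,c'$ denote positive constants that depend only on $d$ and $u$ and may vary from line to line. Numbered constants keep their value.

## 1 Notation and some useful facts

This section gathers what we need about the walk, eigenvalues and interlacements. It ends with a bound on the probability of travelling far without being killed.

We write $|x|$ for the supremum norm, $B(x,r)$ for the corresponding closed ball of $\mathbb Z^d$, and $|A|$ for cardinality or Lebesgue measure. The symbol $\|\cdot\|$ denotes an $\ell^2$, $L^2$ or operator norm. An $r$-box is a set $z+[0,r)^d$ with $z\in r\mathbb Z^d$. The exit time from $A$ is $T_A$, and $S_r$ is the first time at which $|X_t-X_0|=r$.

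The Green function satisfies $g(x,y)\le c(1+|x-y|)^{2-d}$, see [16]. For finite $A$ let $G_A=\max_x\sum_{y\in A}g(x,y)$. The maximum is attained in $A$, and
$$G_A\le c|A|^{2/d},\qquad\operatorname{cap}(A)\ge|A|/G_A. \tag{1.1}$$
A discrete Euclidean ball of radius $R$ has capacity $(1+o(1))R^{d-2}/a_d$.

Let $\mathsf P$ be the transition operator and $\mathcal E(f)=\langle f,(I-\mathsf P)f\rangle$. Write $\mathcal E_B$ for the contribution of the edges inside $B$. If $f$ has mean $m$ on a cube $B$ of side $r$, then
$$\sum_B(f-m)^2\le cr^2\mathcal E_B(f). \tag{1.2}$$
For finite $A$, set $\mathsf P_A=1_A\mathsf P1_A$ and $\lambda(A)=-\log\|\mathsf P_A\|\in(0,\infty]$. Principal eigenfunctions are taken non-negative and of norm $1$. They have energy $1-e^{-\lambda(A)}\le\lambda(A)$. One has
$$e^{-\lambda(A)t}\le\max_xP_x[T_A>t]\le|A|^{1/2}e^{-\lambda(A)t}, \tag{1.3}$$
$$\min_x\lambda(A\cap B(x,\ell))\le\lambda(A)+1/\ell\qquad\text{for integers }\ell\ge1. \tag{1.4}$$
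To see (1.4), restrict a principal eigenfunction to $B(x,\ell)$ and sum over $x$. Each site lies in $(2\ell+1)^d$ of these balls, and each edge in $2\ell(2\ell+1)^{d-1}$.

In the continuum we put $\mathcal E_{\mathbb R^d}(\psi)=\frac1{2d}\int|\nabla\psi|^2$. By convexity, the multilinear interpolation $\widehat f$ of a function $f$ on $\mathbb Z^d$ satisfies
$$\mathcal E_{\mathbb R^d}(\widehat f\,)\le\mathcal E(f),\qquad\|\widehat f-f(\lfloor\cdot\rfloor)\|^2\le c\,\mathcal E(f). \tag{1.5}$$
For Lipschitz $\psi\ge0$ tending to $0$ at infinity, the isocapacitary and Faber–Krahn inequalities, see [17], read
$$\mathcal E_{\mathbb R^d}(\psi)\ge\frac1{a_d}\Big(\frac{|\{\psi\ge1\}|}{|\mathbb B|}\Big)^{1-\frac2d},\qquad\mathcal E_{\mathbb R^d}(\psi)\ge\mu_d\Big(\frac{|\mathbb B|}{|\{\psi>0\}|}\Big)^{\frac2d}\|\psi\|^2. \tag{1.6}$$

**Lemma 1.1.** *Let $\psi_k\ge0$ be Lipschitz and compactly supported, with $\|\psi_k\|\to1$, $\limsup\mathcal E_{\mathbb R^d}(\psi_k)\le\mu_d$ and $\limsup|\{\psi_k>0\}|\le|\mathbb B|$. Then suitable translates of $\psi_k$ converge to $\varphi_{\mathbb B}$ in $L^2$.*

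*Proof.* By (1.6), the open sets $\{\psi_k>0\}$ have volume tending to $|\mathbb B|$ and principal eigenvalue tending to $\mu_d$. By [5], the Faber–Krahn deficit of an open set is at least a constant times the square of its Fraenkel asymmetry. So, after translation, $|\{\psi_k>0\}\setminus\mathbb B|\to0$. The Sobolev and Hölder inequalities give $\|\psi_k1_{\mathbb B^c}\|\to0$, and by Rellich's theorem the sequence is relatively compact in $L^2$. Any limit is a non-negative element of $H^1_0(\mathbb B)$ of norm $1$ and energy at most $\mu_d$. Hence it equals $\varphi_{\mathbb B}$. $\square$

We turn to interlacements, see [11], [20]. The set $\mathcal I=\mathcal I(\omega)$ is the trace of a Poisson point process $\omega$ of trajectories, so the Harris–FKG inequality applies. The trajectories that meet a finite set $A$, seen from their entrance in $A$, form a Poisson number of i.i.d. simple random walks started in $A$. This number has mean $u\operatorname{cap}(A)$. It follows that
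$$\text{the mean number of trajectories meeting both $A$ and $A'$ is at most }c|A||A'|\operatorname{dist}(A,A')^{2-d}. \tag{1.7}$$

We use two deeper results. The first is the decoupling inequality of Popov and Teixeira, Theorem 1.1 of [18]. Let $\mathbb P^v$ be the law at level $v$. Let $E,E'$ be events decreasing in $\mathcal I$ that depend on $B(y,r)$ and $B(y',r)$ respectively, with $|y-y'|>3r$. Then for $u/2\le v'<v\le u$,
$$\mathbb P^v[E\cap E']\le\mathbb P^{v'}[E]\,\mathbb P^{v'}[E']+c|y-y'|^de^{-c'(v-v')^2r}. \tag{1.8}$$
The second concerns chemical distances. Under (0.1) there is $c_1$ such that, outside an event whose probability decays faster than any power of $r$,
$$\begin{gathered}B(0,r)\text{ meets }\mathcal C_\infty,\text{ and any two sites of }B(0,r)\text{ in vacant clusters of diameter}\\ \text{at least }r\text{ are joined by a vacant path of at most }c_1r\text{ steps.}\end{gathered} \tag{1.9}$$
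Drewitz, Ráth and Sapozhnikov [10] derive this from a local uniqueness property of $\mathcal V$. That property is proved for small $u$ in [9], and for all $u<u_*$ by Goswami, Rodriguez and Shulzhenko [15], building on [12].

The next lemma is in the spirit of [1]. We include a short proof.

**Lemma 1.2.** *There is $c_2$ such that $\mathbb P\big[P_0[S_r<H]>e^{-c_2r}\big]\le r^{-7d}$ for all large integers $r$.*

*Proof.* Take $r_0$ large, and set $c_2=\frac12r_0^{-3/2}$, $m(r)=c_2(1+r^{-1/4})$ and $u(r)=u(1-r^{-1/4})$. Call $y$ *$r$-bad* if $P_y[S_r<H]>e^{-m(r)r}$. This is a decreasing event that depends on $B(y,r)$. Let $p(r)$ be its probability at level $u(r)$. It suffices to show that $p(r)\le r^{-7d}$ for $r\ge r_0$.

By (1.1), the range of the walk up to $S_r$ has capacity at least $cr^{1/3}$. So $P_0[S_r<H]$ has mean at most $e^{-cr^{1/3}}$. For $r_0\le r\le r_0^{3/2}$ we have $m(r)r\le1$, and Markov's inequality gives the claim.

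Now let $r'>r_0^{3/2}$ and $r=\lceil r'^{\,2/3}\rceil$. Suppose that all $r$-bad sites of $B(0,r')$ are within distance $3r$ of each other. Observe the walk at its successive displacements of size $r$. For each integer $0\le i\le r'/r-2$, the first observed position of norm at least $ir$ lies in the shell $\{ir\le|z|<(i+1)r\}$. The next displacement is completed before $S_{r'}$. At most four shells contain a bad site, so the strong Markov property gives
$$P_0[S_{r'}<H]\le e^{-m(r)(r'-6r)}\le e^{-m(r')r'}.$$
By (1.8) and induction, $p(r')\le cr'^{\,2d}\big(r^{-14d}+r'^{\,d}e^{-c'\sqrt r}\big)\le r'^{\,-7d}$ when $r_0$ is large. $\square$

## 2 On the cost of clearings

The aim of this section is to show that a clearing costs at least the capacity of a ball of equal volume. Theorem 2.1 builds the coarse grained set, Proposition 2.3 gives the cost, and Corollary 2.5 translates it into a bound on eigenvalues.

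Let $R$ be large, and set
$$\varepsilon=1/\log R,\qquad L_0=[\varepsilon^dR],\qquad L_1=L_0[\varepsilon R/L_0]\sim\varepsilon R. \tag{2.1}$$
In this section $B$ denotes an $L_1$-box, and $\widetilde B$ is the concentric cube of side $3L_1$. A *window* is a deterministic set $D\subseteq\mathbb Z^d$ with $|D|\le e^{(\log R)^2}$. A *trial function* is an $f\ge0$ that vanishes outside $\mathcal V\cap D$ and satisfies $\|f\|^2\le2$ and $\mathcal E(f)\le4\mu_dR^{-2}$. Its *clearing* is
$$F(f)=\{f\ge\varepsilon^{1/4}R^{-d/2}\}. \tag{2.2}$$
The terms $o(1)$ below refer to $R\to\infty$ and are uniform in $D$ and $f$.

**Theorem 2.1.** *For large $R$, one can attach to each trial function $f$ a finite union $U$ of $L_0$-boxes and a finite union $C$ of $L_1$-boxes such that*

*i) $|\widetilde B\setminus U|\le\varepsilon L_1^d$ for all $B\subseteq C$;*

*ii) $|\mathcal I\cap U|\le\varepsilon L_1^d$;*

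*iii) $|F(f)\setminus C|\le c\,\varepsilon^{1/2}R^d$;*

*iv) for given $D$, the pair $(U,C)$ lies in a deterministic collection of at most $e^{(\log R)^c}$ elements.*

*Proof.* Let $f_1=\min(1,\varepsilon^{-1/4}R^{d/2}f)$. Then $\|f_1\|^2\le2\varepsilon^{-1/2}R^d$ and $\mathcal E(f_1)\le c\,\varepsilon^{-1/2}R^{d-2}$. Let $\overline f_1$ be obtained by averaging $f_1$ over each $L_0$-box. Define $U=\{\overline f_1\ge\frac12\}$, and let $C$ be the union of all boxes $B$ that satisfy the inequality in i).

Since $|U|\le4\|f_1\|^2$, the set $U$ consists of at most $c\,\varepsilon^{-d^2-1/2}$ boxes, all of which meet $D$. As $U$ determines $C$, this proves iv). The function $f_1$ vanishes on $\mathcal I$, so by (1.2),
$$|\mathcal I\cap U|\le4\|f_1-\overline f_1\|^2\le cL_0^2\,\mathcal E(f_1)\le c\,\varepsilon^{2d-1/2}R^d,$$
and ii) follows.

Finally, let $B\not\subseteq C$, and let $m$ be the mean of $f_1$ on $\widetilde B$. For $y\in F(f)\cap B$ and $z\in\widetilde B\setminus U$,
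$$\tfrac14\le(f_1(y)-\overline f_1(z))^2\le2(f_1(y)-m)^2+2(\overline f_1(z)-m)^2.$$
Sum over $y$ and $z$, and use Jensen's inequality and (1.2). This gives $\varepsilon L_1^d\,|F(f)\cap B|\le cL_1^{d+2}\mathcal E_{\widetilde B}(f_1)$. Summing over $B$ yields iii). $\square$

Properties i) and ii) force almost all trajectories to miss $C$, as the next lemma shows.

**Lemma 2.2.** *Let $U\subseteq\mathbb Z^d$ and a finite union $C$ of $L_1$-boxes be deterministic and satisfy i). Put $\widetilde C=\bigcup_{B\subseteq C}\widetilde B$ and let $h\ge1$. The probability that*
$$|\mathcal I\cap U\cap\widetilde B|\le\varepsilon L_1^d\ \text{ for all }B\subseteq C,\qquad|\mathcal I\cap U\cap\widetilde C|\le h\varepsilon L_1^d \tag{2.3}$$
*is at most $\exp\{-(1-o(1))\,u\operatorname{cap}(C)+h\varepsilon^{1-2/d}L_1^{d-2}\}$, uniformly in $U$, $C$ and $h$.*

*Proof.* Represent the trajectories entering $C$ by the first $\mathcal N$ terms of an i.i.d. sequence of walks, where $\mathcal N$ is an independent Poisson variable of mean $u\operatorname{cap}(C)$. Let $J_j$ be the set of sites of $U\cap\widetilde C$ visited by the first $j$ walks. Let $\mathcal J_j$ be the event that $|J_j\cap\widetilde B|\le\varepsilon L_1^d$ for all $B\subseteq C$.

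Condition on the first $j$ walks, assume $\mathcal J_j$, and let the next walk start in $B\subseteq C$. Put $t=[\varepsilon^{1/d}L_1^2]$. With probability $1-o(1)$, the following three events occur.

- The walk stays in $\widetilde B$ up to time $t$. This follows from Doob's inequality.
- It visits at least $2ct$ sites by time $t$. This is the law of large numbers for the range.
- It visits at most $ct$ sites of $(\widetilde B\setminus U)\cup(J_j\cap\widetilde B)$. Indeed, by (1.1), its mean time in this set is at most $c'\varepsilon^{2/d}L_1^2=o(t)$.

In that case $|J_{j+1}|\ge|J_j|+ct$. Take $\beta=\varepsilon^{-2/d}L_1^{-2}$, so that $\beta t\to\infty$. By induction, $\mathbb E[e^{-\beta|J_j|};\mathcal J_j]\le p^j$ for some $p=o(1)$. Hence
$$\mathbb E[e^{-\beta|J_{\mathcal N}|};\mathcal J_{\mathcal N}]\le e^{-(1-p)u\operatorname{cap}(C)}.$$
On (2.3), $\mathcal J_{\mathcal N}$ holds and $\beta|J_{\mathcal N}|\le h\varepsilon^{1-2/d}L_1^{d-2}$. The claim follows. $\square$

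Call $B$ *depleted* if $|\mathcal I\cap\widetilde B|\le\varepsilon L_1^d$. For $\sigma>0$, call the window $D$ *$\sigma$-regular* if every clearing has at most $\sigma|\mathbb B|R^d$ sites and at most $\varepsilon^{-d-1/4}$ depleted boxes meet $D$.

**Proposition 2.3.** *For fixed $\sigma>0$,*
$$\mathbb P[D\text{ is not }\sigma\text{-regular}]\le\exp\{-(1+o(1))\,\sigma^{1-2/d}\,uR^{d-2}/a_d\}. \tag{2.4}$$

*Proof.* If a clearing is too large, Theorem 2.1 gives a pair $(U,C)$ with $|C|\ge(\sigma-o(1))|\mathbb B|R^d$ for which (2.3) holds with $h=1$. The equilibrium potential of $C$ has energy $\operatorname{cap}(C)$. Its interpolation equals $1$ on a set of volume at least $(1-1/L_1)^d|C|$. By (1.5) and (1.6),
$$\operatorname{cap}(C)\ge(1-o(1))\,\sigma^{1-2/d}R^{d-2}/a_d.$$
Lemma 2.2 and iv) bound the probability of this case by the right-hand side of (2.4).

Suppose next that $k>\varepsilon^{-d-1/4}$ depleted boxes meet $D$. Index the $L_1$-boxes by $\mathbb Z^d$ in the natural way. For each of these $k$ indices $i$, the sum of $|i-j|^{2-d}$ over the others is at most $ck^{2/d}$, with $c\ge1$. Keep each index independently with probability $(2ck^{2/d})^{-1}$. Then discard those for which the sum over the other kept indices exceeds $1$. A kept index survives with probability at least $\frac12$.

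Hence there are $h\ge c'k^{1-2/d}$ depleted boxes whose union $C$ has $G_C\le cL_1^2$. By (1.1), $\operatorname{cap}(C)\ge c'hL_1^{d-2}$. Moreover (2.3) holds with $U=\mathbb Z^d$. By Lemma 2.2, this case has probability at most the sum of $|D|^he^{-chL_1^{d-2}}$ over $h\ge c'\varepsilon^{-(d+1/4)(1-2/d)}$. This is at most $\exp\{-c\,\varepsilon^{-1/12}R^{d-2}\}$, which is negligible. $\square$

We now pass to the continuum. Write $f_R(z)=R^{d/2}f(\lfloor Rz\rfloor)$.

**Lemma 2.4.** *In a $\sigma$-regular window, for each trial function $f$ there is a compactly supported Lipschitz function $\psi\ge0$ with*
$$\|\psi-f_R\|=o(1),\qquad\mathcal E_{\mathbb R^d}(\psi)\le R^2\mathcal E(f),\qquad|\{\psi>0\}|\le R^{-d}|F(f)|+o(1).$$

*Proof.* Take $\psi=(R^{d/2}\widehat f(R\,\cdot)-2\varepsilon^{1/4})_+$. By (1.5), the energy bound holds and $\|R^{d/2}\widehat f(R\,\cdot)-f_R\|\le c/R$. Chebyshev's inequality then gives the bound on $|\{\psi>0\}|$. It remains to see that $\|f_R\wedge2\varepsilon^{1/4}\|=o(1)$.

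If $B$ is not depleted, $f$ vanishes at more than $\varepsilon L_1^d$ sites of $\widetilde B$. So by (1.2),
$$\varepsilon L_1^d\sum_Bf^2\le\sum_{y,z\in\widetilde B}(f(y)-f(z))^2\le cL_1^{d+2}\mathcal E_{\widetilde B}(f).$$
These boxes contribute at most $c\,\varepsilon$ to $\|f_R\|^2$. The depleted boxes meeting $D$ have total volume at most $\varepsilon^{-1/4}R^d$. They contribute at most $4\varepsilon^{1/4}$ to $\|f_R\wedge2\varepsilon^{1/4}\|^2$. $\square$

**Corollary 2.5.** *Fix $s\in(0,2]$ and $j\in\{1,2\}$. The probability that $\mathcal V\cap D$ contains $j$ disjoint sets $A$ with $\lambda(A)\le s\mu_dR^{-2}$ is at most*
$$\exp\{-(1+o(1))\,j^{1-2/d}s^{1-d/2}\,uR^{d-2}/a_d\}.$$

*Proof.* Suppose that such sets exist and that $D$ is $\sigma$-regular. Their principal eigenfunctions are trial functions. By Lemma 2.4 and (1.6), each has a clearing of at least $(s^{-d/2}-o(1))|\mathbb B|R^d$ sites. Their maximum is also a trial function, and its clearing is the disjoint union of these clearings. For large $R$ this is impossible if $\sigma<js^{-d/2}$. Apply (2.4) and let $\sigma$ increase to $js^{-d/2}$. $\square$

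## 3 The survival probability and the islands

We first prove (0.4), and then describe the low part of the spectrum in a box of size $n$. From now on $R=\rho_n$, so that $uR^{d-2}/a_d=d\log n$. We use the scales
$$\ell=[(\log n)^4],\qquad L=[n^{\frac1{8d(d+5)}}],\qquad M=L^{d+5},\qquad N=M^4\le n^{\frac1{2d}}. \tag{3.1}$$
Inequalities are understood for large $n$. Note that $\lambda_n\ell\ge c(\log n)^2$, and that a union of two balls of radius $5\ell$ is a window.

By (1.9) and a union bound over centers and radii, the following property fails with probability smaller than any power of $n$.

**(G1)** Every site of $B(0,4n)$ is within distance $L$ of $\mathcal C_\infty$. Every finite vacant cluster meeting $B(0,4n)$ has diameter less than $L$. Any $y,z\in\mathcal C_\infty\cap B(0,4n)$ are joined by a vacant path of at most $c_1(|y-z|+L)$ steps.

**Theorem 3.1.** *Assume (0.1). Then $\mathbb P_0$-a.s., $\lim_n(n\lambda_n)^{-1}\log Z_n=-1$.*

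*Proof.* For $s<1$, (1.4) and Corollary 2.5 show that $\mathbb P[\lambda(\mathcal V\cap B(0,4n))\le s\lambda_n]$ is at most a negative power of $n$. Apply the Borel–Cantelli lemma along powers of $2$, and use monotonicity and $\lambda_{2n}\sim\lambda_n$. We obtain
$$\liminf_n\ \lambda(\mathcal V\cap B(0,4n))/\lambda_n\ge1\quad\text{a.s.} \tag{3.2}$$
With (1.3), this proves the upper bound.

For the lower bound, fix $\eta\in(0,\frac14)$, and let $\rho'=(1-4\eta)^{1/(d-2)}\rho_n$ and $r=[n^{\eta/4d}]$. For $x\in[n^\eta]\mathbb Z^d\cap B(0,n^{1-\eta})$, let $O_x$ be the event that the Euclidean ball of radius $\rho'$ around $x$ is vacant, and that a vacant path joins $x$ to distance $r$. This event is decreasing and depends on $B(x,r)$. By the FKG inequality, $\mathbb P[O_x]\ge n^{-d(1-4\eta)+o(1)}$. So the mean number of events $O_x$ that occur is at least $n^\eta$.

For $x\ne y$, the trajectories meeting both $B(x,r)$ and $B(y,r)$ have mean number $m\le cn^{-\eta/2}$, by (1.7). Removing them favors $O_x$ and $O_y$ and makes the two events independent. With probability $e^{-m}$ there is nothing to remove. Therefore
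$$\mathbb P[O_x\cap O_y]\le e^{2m}\,\mathbb P[O_x]\,\mathbb P[O_y].$$
By Chebyshev's inequality, some $O_x$ occurs except with probability $cn^{-\eta/2}$. By (1.9), we may also require $x\in\mathcal C_\infty$.

We use powers of $2$ once more. Almost surely, for large $n$, $\mathcal C_\infty$ contains a Euclidean ball $A$ of radius $(1-o(1))\rho'$ centered in $B(0,n^{1-\eta})$. A smooth test function shows that $\lambda(A)\le(1+o(1))\mu_d/\rho'^{\,2}$. Let the walk follow a path given by (G1) to the site of $A$ that achieves the maximum in (1.3), and then stay in $A$. This gives
$$Z_n\ge\exp\{-c(n^{1-\eta}+L)-\lambda(A)n\}.$$
Letting $\eta\to0$ completes the proof. $\square$

Fix a small $\delta=\delta(d)\in(0,\frac14)$. Call $x\in B(0,3n)$ *low* if $\lambda(\mathcal C_\infty\cap B(x,\ell))\le(1+3\delta)\lambda_n$. By (1.4),
$$\lambda(A)\ge(1+2\delta)\lambda_n\quad\text{if }A\subseteq\mathcal C_\infty\cap B(0,2n)\text{ is at distance more than $\ell$ from all low sites.} \tag{3.3}$$
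Let $\mathcal G_n$ be the event that $0\in\mathcal C_\infty$, that (G1) holds, and that the following three properties hold.

**(G2)** $P_y[S_r<H]\le e^{-c_2r}$ for all $y\in B(0,4n)$ and all integers $r\ge\sqrt n$.

**(G3)** There are no disjoint sets $A_1,A_2\subseteq\mathcal V\cap B(0,4n)$ with $\operatorname{diam}(A_1\cup A_2)\le10N$ and $\lambda(A_1),\lambda(A_2)\le(1+3\delta)\lambda_n$.

**(G4)** There are at most $L$ low sites.

By Lemma 1.2, (G2) fails with probability at most $n^{-d}$. If (G3) fails, (1.4) lets us replace each $A_i$ by its intersection with a ball of radius $\ell$, at the price of changing $3\delta$ into $4\delta$. There are at most $cn^{d+1/2}$ choices for the two balls. Since $d\,2^{1-2/d}>d+\frac34$, Corollary 2.5 with $j=2$ shows that this has vanishing probability when $\delta$ is small. The case $j=1$ shows that for small $\delta$,
$$\text{the mean number of low sites is at most }\sqrt L. \tag{3.4}$$
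We fix $\delta$ accordingly. Then $\mathbb P_0[\mathcal G_n]\to1$.

On $\mathcal G_n$, two low sites are at distance at most $2\ell$ or more than $9N$, by (G3). So they fall into well separated groups. We call the lexicographically first site $v$ of a group an *island*, and $B(v,3\ell)$ its *core*. Thus (3.3) applies to sets that meet no core. For any site $x$, let
$$\Lambda_x=\lambda(\mathcal V\cap B(x,5\ell)). \tag{3.5}$$
For an island $v$ one has $\Lambda_v=\lambda(\mathcal C_\infty\cap B(v,5\ell))$. Indeed, $\mathcal V\setminus\mathcal C_\infty$ is not adjacent to $\mathcal C_\infty$, and by (G3) its part in $B(v,5\ell)$ has a larger eigenvalue. By (G1) and (1.3), with $c_3=2c_1\log(2d)$,
$$P_y[H>t]\ge\exp\{-c_3(|y-v|+L)-\Lambda_vt\}\quad\text{for islands }v,\ y\in\mathcal C_\infty\cap B(0,2n),\ t\ge0. \tag{3.6}$$

**Lemma 3.2.** *On $\mathcal G_n$, let $A\subseteq\mathcal C_\infty\cap B(0,2n)$ satisfy $\lambda(A)\le(1+\delta)\lambda_n$, and let $\phi$ be a principal eigenfunction. Let $\phi'$ be its restriction to the union of the balls $B(v,4\ell)$, over the islands $v$ whose core meets $A$. Then $\|\phi-\phi'\|\le n^{-3}$, and $\lambda(A)\ge\Lambda_v-1/n$ for one of these islands.*

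*Proof.* If $y$ lies outside these balls, then $A'=A\cap B(y,\ell)$ meets no core. By (3.3),
$$\phi(y)=e^{\lambda(A)\ell}\,(\mathsf P_{A'}^\ell\phi)(y)\le e^{-\delta\lambda_n\ell},$$
which gives the first claim. Hence $e^{-\lambda(A)}\le\langle\phi',\mathsf P\phi'\rangle+2n^{-3}\le\max_ve^{-\Lambda_v}+2n^{-3}$, and the second claim follows. $\square$

## 4 Resampling: the selection of one island

In this section we show that the environment determines the best island that the walk approaches. Ranking the islands by their eigenvalue is an idea from [7].

On $\mathcal G_n$, order the islands by increasing $\Lambda_v$, with ties broken lexicographically. For any site $x$, let $\tau_x$ be the entrance time of the walk in $B(x,M)$. For an island $v$, set
$$\mathsf E_v=\{H>n,\ \tau_v\le n,\ \tau_w>n\text{ for all islands $w$ preceding }v\}.$$
On $\mathsf E_v$, the walk stays up to time $n$ in the set $A_v$ obtained from $\mathcal C_\infty\cap B(0,n)$ by removing the cores of the islands preceding $v$. By Lemma 3.2,
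$$\lambda(A_v)\ge\Lambda_v-1/n\qquad\text{if }\Lambda_v\le(1+\delta)\lambda_n. \tag{4.1}$$

**Theorem 4.1.** *With $\mathbb P_0$-probability tending to $1$, $\mathcal G_n$ holds and some island $v$ satisfies $\Lambda_v\le(1+\delta/2)\lambda_n$ and $Q_n[\mathsf E_v]\ge1-n^{-1/2}$.*

Two lemmas prepare the proof. Put $\Delta=n/L$. A *contact* of a path with a set is a time at which the path is within distance $L$ of the set. If $\omega_1,\omega_2$ are configurations and $\omega_2$ satisfies (G1), then
$$\text{each site of }B(0,n)\cap\mathcal C_\infty(\omega_1)\setminus\mathcal C_\infty(\omega_2)\text{ is within distance $L$ of }\mathcal I(\omega_2)\setminus\mathcal I(\omega_1). \tag{4.2}$$
To see this, follow an infinite self-avoiding $\omega_1$-vacant path from the site until it first meets $\mathcal I(\omega_2)$.

**Lemma 4.2.** *Assume that $\omega_2$ satisfies (G1) and that $0\in\mathcal C_\infty(\omega_1)\cap\mathcal C_\infty(\omega_2)$. Let $t\le n$, and let $\Gamma$ be a non-empty family of $t$-step $\omega_1$-vacant paths from $0$. Suppose that their average number of contacts with $\mathcal I(\omega_2)\setminus\mathcal I(\omega_1)$ is at most $n/(2L^2)$. Then there are at least $e^{-c\Delta}|\Gamma|$ $t$-step $\omega_2$-vacant paths from $0$ that end within distance $c\Delta$ of the endpoint of a path of $\Gamma$.*

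*Proof.* At least half of the paths $\gamma\in\Gamma$ have at most $n/L^2$ contacts. By (4.2), such a path has at most $2n/L^2$ steps with an endpoint outside $\mathcal C_\infty(\omega_2)$. For each site $y$, choose a closest site $y^*$ of $\mathcal C_\infty(\omega_2)$. By (G1), we can replace each of these steps $(y,z)$ by an $\omega_2$-vacant path from $y^*$ to $z^*$ with between $1$ and $cL$ steps.

The new path starts at $0$, is $\omega_2$-vacant, and has between $t$ and $t+c\Delta$ steps. Keep its first $t$ steps. The endpoint has moved by at most $c\Delta$. One recovers $\gamma$ from the result if one knows the discarded steps and, for each replaced step, its index, its direction and the length of its replacement. So the map is at most $e^{c\Delta}(cnL)^{2n/L^2}\le e^{c'\Delta}$ to one. $\square$

Let $q_t(y)=P_0[X_t=y,\,H>t]$. When $0\in\mathcal C_\infty$, define
$$W_\lambda(x)=\max_{0\le t\le n,\ y\in\mathbb Z^d}\big\{\log q_t(y)-\lambda(n-t)-c_3|y-x|\big\}. \tag{4.3}$$
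This function is $c_3$-Lipschitz in $x$. It measures the survival probability that an island of eigenvalue $\lambda$ would offer if it were placed at $x$. The next lemma says that few positions would produce a tie.

**Lemma 4.3.** *There is $c_4$ such that for any $K>0$, for large $n$ and all $\lambda\in[0,(1+\delta)\lambda_n]$,*
$$\mathbb E\big[\,|\{x\in B(0,n+M);\ |W_\lambda(x)-\log Z_n|\le K\Delta\}|\,;\ 0\in\mathcal C_\infty\big]\le n^{d-c_4}. \tag{4.4}$$

*Proof.* We may assume (G2), whose failure contributes at most a constant. Let $\Delta'=n/\sqrt L$. Discard the sites within distance $2\Delta'$ of the origin or of a low site. By (3.4), their mean number is at most $cn^d/L$. We claim that for each remaining $x\in B(0,n+M)$ and each integer $r\in[\Delta,\Delta']$,
$$\text{there is }x'\in B(x,r)\text{ with }W_\lambda(x')\ge W_\lambda(x)+c_5r. \tag{4.5}$$

Let $(t,y)$ achieve the maximum in (4.3). If $|y-x|\ge r/2$, it is enough to move $x$ by $[r/2]$ towards $y$. Otherwise, let $A=\mathcal C_\infty\cap B(x,r)$, and decompose at the last time before $t$ when the walk is at distance $r$ from $x$:
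$$q_t(y)\le\sum_{s<t}\ \sum_{|x'-x|=r}q_s(x')\,\mathsf P_A^{t-s}(x',y).$$
By (3.3), $\mathsf P_A^k(x',y)\le e^{-(1+2\delta)\lambda_nk}$. By (G2), it is also at most $e^{-c_2r/2}$. A weighted geometric mean of the two bounds gives $\mathsf P_A^k(x',y)\le e^{-(1+\delta)\lambda_nk-cr}$. So some pair $(s,x')$ satisfies
$$\log q_s(x')+\lambda s\ge\log q_t(y)+\lambda t+cr-c'\log n,$$
which proves (4.5).

Let $\mathcal T$ be the set of remaining sites counted in (4.4). By (4.5) and the Lipschitz property, there are $c_6\le1$ and $K'=K'(K)\ge1$ with the following property. For $x\in\mathcal T$ and integers $r\in[K'\Delta,\Delta']$, some ball $B(x',c_6r)$ with $x'\in B(x,r)$ misses $\mathcal T$.

Fix an integer $k\ge100/c_6$. Consider a $k^j$-box with $r=[k^j/8]\in[K'\Delta,\Delta']$, and split it into $k^d$ boxes of side $k^{j-1}$. One of them misses $\mathcal T$. Indeed, if a central one contains some $x\in\mathcal T$, then the ball $B(x',c_6r)$ lies in the big box and contains a small box. For large $n$ there are at least $c\log L$ consecutive admissible values of $j$. So $\mathcal T$ has density at most $(1-k^{-d})^{c\log L}\le n^{-c'}$ in each box of the largest admissible size. This proves (4.4). $\square$

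*Proof of Theorem 4.1.* Let $\kappa\in(0,\delta/2)$ be a constant to be chosen at the end. Set $\mathcal A_x=\{\Lambda_x\le(1+\kappa)\lambda_n\}$. By Corollary 2.5,
$$p_n:=\mathbb P[\mathcal A_x]\le n^{-d+d^2\kappa}. \tag{4.6}$$
Call an island $v$ a *contender* if $\mathcal A_v$ holds. Let $\mathcal U_x$ be the event that $\mathcal G_n$ holds, that $x$ is a contender, and that
$$Q_n[\mathsf E_x]\ge1/n,\qquad Q_n[\tau_x>n]\ge1/n. \tag{4.7}$$
This requires $M<|x|\le n+M$. We will show that
$$\sum_x\mathbb P[\mathcal U_x]\to0. \tag{4.8}$$

Let us see why this suffices. By Theorem 3.1, we may assume $\mathcal G_n$ and $Z_n\ge e^{-(1+\kappa/2)\lambda_nn}$. By Lemma 3.2 and (1.3), the walk then avoids the cores of all contenders with $Q_n$-probability at most $1/n$. So the disjoint events $\mathsf E_v$, with $v$ a contender, have total probability at least $1-1/n$. By (G4) there is a first contender $v$ with $Q_n[\mathsf E_v]\ge1/n$. The earlier ones contribute at most $L/n$. If $\mathcal U_v$ fails, the later ones contribute at most $Q_n[\tau_v>n]<1/n$. The theorem follows.

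To prove (4.8), fix $x$ with $M<|x|\le n+M$. Split $\omega=\omega^{\rm in}+\omega^{\rm out}$, where $\omega^{\rm in}$ consists of the trajectories that meet $B(x,5\ell)$. Let $\widetilde\omega^{\rm in}$ be a copy of $\omega^{\rm in}$ independent of $\omega$, and set $\omega'=\widetilde\omega^{\rm in}+\omega^{\rm out}$. Then $\omega'$ has law $\mathbb P$. It is independent of $\omega^{\rm in}$, and hence of $\Lambda_x$. Quantities computed in $\omega'$ carry a prime.

Put $\overline\Lambda_x=[L\Lambda_x]/L$. On $\mathcal A_x$ it lies in the grid $\Sigma=L^{-1}\mathbb Z\cap[0,(1+\delta)\lambda_n]$, which has at most $L$ points. By (1.7),
$$\mathbb P[\omega^{\rm in}\text{ meets }B(y,L)]\le c\,\ell^dL^d/M\le L^{-4}\qquad\text{if }|y-x|\ge M. \tag{4.9}$$

*Step 1: from $\omega$ to $\omega'$.* Assume $\mathcal U_x$. Use (4.7), the Markov property at $\tau_x$, (4.1) and (1.3). They provide $t\le n$ and $y$ with $|y-x|=M$ such that
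$$P_0[\tau_x=t<H,\ X_t=y]\ e^{-\Lambda_x(n-t)}\ge n^{-c}Z_n.$$
Let $\Gamma_1$ be the family of $t$-step paths in this event. Let $\Gamma_2$ be the family of $n$-step paths with $H\wedge\tau_x>n$, which has $P_0$-probability at least $Z_n/n$.

Both families are determined by $\omega$ and stay at distance at least $M$ from $x$. By (4.9) and Markov's inequality, the following holds given $\omega$, except with probability $cL^{-2}$. Both families have on average at most $n/(2L^2)$ contacts with the trace of $\widetilde\omega^{\rm in}$, and this trace misses $B(0,L)$. If moreover $\omega'$ satisfies (G1), then $0\in\mathcal C_\infty'$ by (4.2), and Lemma 4.2 gives
$$W'_{\overline\Lambda_x}(x)\ge\log Z_n-c\Delta,\qquad\log Z_n'\ge\log Z_n-c\Delta. \tag{4.10}$$

*Step 2: from $\omega'$ to $\omega$.* Assume $0\in\mathcal C_\infty'$. For $\lambda\in\Sigma$ and $z\in[\Delta]\mathbb Z^d\cap B(0,2n)$, choose by a fixed rule a maximizer $(t,y)$ for $W'_\lambda(z)$. Let $\Gamma'_{\lambda,z}$ be the family of paths that contribute to $q'_t(y)$. Let $\Gamma'$ be the family of all $n$-step $\omega'$-vacant paths from $0$.

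Call a site *exposed* if, in one of these families, more than half of the paths come within distance $M$ of it. The set of exposed sites is a function of $\omega'$ that does not involve $x$. It has at most $cL^{d+1}nM^d\le n^2$ elements.

Suppose that $x$ is not exposed, and let $z$ be a grid site closest to $x$. In $\Gamma'$ and in each $\Gamma'_{\lambda,z}$, $\lambda\in\Sigma$, keep only the paths that avoid $B(x,M)$. Let $Y$ be the sum, over these families, of the average number of contacts with the trace of $\omega^{\rm in}$. Given $\omega'$, the variable $Y$ is increasing in $\omega^{\rm in}$, whereas $\mathcal A_x$ is decreasing. The FKG inequality and (4.9) give
$$\mathbb P\big[\mathcal A_x,\ Y>n/(2L^2)\ \big|\ \omega'\big]\le c\,p_n/L. \tag{4.11}$$

If $\mathcal U_x$ holds and $Y\le n/(2L^2)$, we can apply Lemma 4.2 in the other direction. From $\Gamma'$ we get $\log Z_n\ge\log Z'_n-c\Delta$. From $\Gamma'_{\overline\Lambda_x,z}$, with its pair $(t,y)$, we get a site $y_1$ with $|y_1-y|\le c\Delta$ and $q_t(y_1)\ge e^{-c\Delta}q'_t(y)$. Now $Z_n\ge q_t(y_1)P_{y_1}[H>n-t]$, and we apply (3.6) to the island $x$. Since $|z-x|\le\Delta$ and $n(\Lambda_x-\overline\Lambda_x)\le\Delta$, we arrive at
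$$\log Z_n\ge W'_{\overline\Lambda_x}(x)-c\Delta,\qquad\log Z_n\ge\log Z'_n-c\Delta. \tag{4.12}$$

*Step 3: summation over $x$.* For $\lambda\in\Sigma$, let $\mathcal S(\omega',\lambda)$ be the set of sites of $B(0,n+M)$ that are exposed or at which $|W'_\lambda-\log Z'_n|\le K\Delta$. Let it be empty if $0\notin\mathcal C'_\infty$. For a suitable constant $K$, (4.10)–(4.12) show that
$$\mathbb P[\mathcal U_x]\le\mathbb P[\text{(G1) fails}]+c\,p_n/L+\mathbb P\big[\mathcal A_x,\ x\in\mathcal S(\omega',\overline\Lambda_x)\big].$$
The law of $(\omega',\Lambda_x)$ is a product law that does not depend on $x$. Hence the sum over $x$ of the last term is at most $p_n\max_{\lambda\in\Sigma}\mathbb E|\mathcal S(\omega,\lambda)|$. By Lemma 4.3 and (4.6),
$$\sum_x\mathbb P[\mathcal U_x]\le o(1)+c\,n^{d^2\kappa}\big(L^{-1}+n^{2-d}+n^{-c_4}\big).$$
The constant $c_4$ does not depend on $\kappa$. Choosing $\kappa$ small proves (4.8). $\square$

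## 5 The localization theorem

We now prove the main result. We show that the walk reaches the selected island early and stays there, and we then analyze the eigenfunction of that island. The comparison with staying in an island and the removal of loops are adapted from [7], [8].

**Theorem 5.1.** *Assume $d\ge3$ and (0.1). There are sites $x_n=x_n(\omega)$ and a constant $c_7$ such that the following limits hold in $\mathbb P_0$-probability, for every $\eta\in(0,\frac12)$ and every bounded continuous function $h$ on $\mathbb R^d$:*
$$\frac{\log|x_n|}{\log n}\to1,\qquad\frac{|x_n|}{n\lambda_n}\to0,\qquad\frac{|\mathcal I\cap(x_n+\rho_n\mathbb B)|}{\rho_n^d}\to0, \tag{5.1}$$
$$Q_n\big[|X_t-x_n|\le c_7\rho_n\log n\ \text{ for all }\eta n\le t\le n\big]\to1, \tag{5.2}$$
$$\max_{\eta n\le t\le(1-\eta)n}\Big|E^{Q_n}\Big[h\Big(\frac{X_t-x_n}{\rho_n}\Big)\Big]-\int h\,\varphi_{\mathbb B}^2\Big|\to0,\qquad E^{Q_n}\Big[h\Big(\frac{X_n-x_n}{\rho_n}\Big)\Big]\to\frac{\int h\,\varphi_{\mathbb B}}{\int\varphi_{\mathbb B}}. \tag{5.3}$$

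*Proof.* Use Theorems 3.1 and 4.1, (3.2) and (2.4). If $\eta_n\to0$ slowly enough, the following properties hold with $\mathbb P_0$-probability tending to $1$.

- The conclusion of Theorem 4.1 holds for some island $v$.
- $Z_n\ge e^{-(1+\eta_n)\lambda_nn}$ and $\Lambda_v\ge(1-\eta_n)\lambda_n$.
- All windows $B(x,5\ell)$, $x\in B(0,3n)$, are $(1+\eta_n)$-regular.

We work with such environments. By (4.1) and (1.3), $Z_n/2\le P_0[\mathsf E_v]\le n^ce^{-\Lambda_vn}$. Therefore
$$\Lambda_v\sim\lambda_n. \tag{5.4}$$

*Step 1: the walk does not leave.* Let $w$ be an island with $\Lambda_w\le\Lambda_v+M^3/n$. Let $y\in A_v\cap B(w,M)$ and $k\le n$. A path from $y$ that exits $B(w,N)$ makes its last $[N/2]$ steps before the exit away from all cores. Sum over the exit time and use (3.3) and (4.1). Together with (3.6), this gives
$$P_y[T_{B(w,N)}\le k<T_{A_v}]\le n^ce^{-\Lambda_vk-\delta\lambda_n[N/2]},\qquad P_y[H>k]\ge e^{-\Lambda_vk-2M^3}.$$
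Since $N=M^4$, the ratio is at most $e^{-M}$. Apply the Markov property at $\tau_w$ and sum over $w$. With $Q_n$-probability $1-o(1)$, $\mathsf E_v$ holds and, for every such $w$ with $\tau_w\le n$, the walk stays in $B(w,N)$ during $[\tau_w,n]$. Call this event $\mathsf E'$.

The balls $B(w,N)$ are disjoint, so on $\mathsf E'$ only $w=v$ has $\tau_w\le n$. Before $\tau_v$, the walk thus stays in the set $A'$ obtained from $\mathcal C_\infty\cap B(0,n)$ by removing the cores of all these islands. By Lemma 3.2,
$$\lambda(A')\ge\Lambda_v+(M^3-1)/n. \tag{5.5}$$

*Step 2: the walk arrives early.* Say that the walk makes a *long loop* if $|X_s-X_t|\le L$ for some $s<t<\tau_v$ with $t-s\ge n/M$. Fix such $s,t$, the value $\tau$ of $\tau_v$, and the positions $y_1,y_2,y_3$ at times $s,t,\tau$. Put
$$a=q_s(y_1)\,P_{y_2}[X_{\tau-t}=y_3,\ H>\tau-t]\ e^{-\Lambda_v(n-\tau+t-s)}.$$
By (5.5) and (4.1), the paths in $\mathsf E'$ with these data have $P_0$-probability at most $n^ce^{-M^2}a$. On the other hand, the walk can go from $y_1$ to $y_2$ along a path given by (G1), continue to $y_3$, and then survive for $n-\tau+t-s$ more steps. By (3.6), $Z_n\ge e^{-cM}a$. There are at most $n^c$ choices of data, so long loops on $\mathsf E'$ have vanishing $Q_n$-probability.

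If there is no long loop, the visits to a given core before $\tau_v$ lie in one time interval of length at most $n/M$. By (G4), all visits to cores before $\tau_v$ are covered by at most $L$ such intervals. They can be chosen in at most $n^{cL}$ ways, and their total length is $o(n)$. Multiply the operator norms of the successive steps, using (3.3) and (4.1). We get
$$P_0[\mathsf E',\ \text{no long loop},\ \tau_v=\tau]\le\exp\{-(1+2\delta)\lambda_n\tau-\Lambda_v(n-\tau)+o(n\lambda_n)\}.$$
Compare this with the lower bound on $Z_n$ and use (5.4). With $A=\mathcal C_\infty\cap B(v,N)$, we obtain for each $\eta>0$
$$Q_n\big[\tau_v\le\eta n/2,\ X_t\in A\text{ for }\tau_v\le t\le n\big]\to1. \tag{5.6}$$

*Step 3: the eigenfunction.* Let $\phi$ be a principal eigenfunction of $A$. By Lemma 3.2 and (5.4), $\lambda(A)\sim\lambda_n$, and $\phi$ is within $n^{-3}$ of its restriction to $B(v,4\ell)$. Apply Lemma 2.4 to this restriction, and then Lemma 1.1. We find $x_n\in B(v,5\ell)$ such that
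$$\rho_n^{d/2}\,\phi(x_n+\lfloor\rho_n\,\cdot\rfloor)\to\varphi_{\mathbb B}\quad\text{in }L^2(\mathbb R^d). \tag{5.7}$$

Next we bound the rest of the spectrum. Let $\chi\perp\phi$ be an eigenfunction of $\mathsf P_A$ with eigenvalue $e^{-\lambda}$. Then $\mathsf P_A\chi_\pm\ge e^{-\lambda}\chi_\pm$. If $\chi$ changes sign, the supports of $\chi_+$ and $\chi_-$ are disjoint sets with $\lambda(\cdot)\le\lambda$. Otherwise the supports of $\chi$ and $\phi$ are such sets. By (G3), $\lambda>(1+3\delta)\lambda_n$. Since $\mathbb Z^d$ is bipartite, the spectrum is symmetric, each parity class carries half of the mass of $\phi^2$, and
$$\mathsf P_A^k(y,z)=e^{-\lambda(A)k}\Big(2\phi(y)\phi(z)\,1\{k+|y-z|_1\text{ is even}\}+O(e^{-\delta\lambda_nk})\Big). \tag{5.8}$$

The gap also gives decay on the scale $\rho_n$. Let $f(z)=\exp\{\beta(|z-x_n|/\rho_n-1)_+\}$ with $0<\beta\le1$. Then
$$\begin{aligned}\delta\lambda_n\operatorname{Var}_{\phi^2}(f)&\le e^{-\lambda(A)}\|f\phi\|^2-\langle f\phi,\mathsf P_A(f\phi)\rangle\\&=\tfrac12\sum_{y,z}\mathsf P(y,z)\phi(y)\phi(z)(f(y)-f(z))^2\le c\beta^2\rho_n^{-2}\|f\phi\|^2.\end{aligned}$$
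By (5.7), $f=1$ on a set of $\phi^2$-mass at least $\frac12$. So the variance is at least $\frac12\|(f-1)\phi\|^2$. For a small constant $\beta$, it follows that
$$\sum_ze^{2\beta|z-x_n|/\rho_n}\phi(z)^2\le c. \tag{5.9}$$
By the Cauchy–Schwarz inequality, (5.7) therefore also holds in $L^1(\mathbb R^d)$.

Finally, the maximum of $\phi$ is at least $|A|^{-1/2}\ge1/n$, so it is attained in $B(v,4\ell)$. At neighboring sites of $A$, the values of $\phi$ differ by a factor at most $2d$. The paths given by (G1) then show that
$$\phi(y)\ge e^{-cM}\qquad\text{for }y\in A\cap B(v,M). \tag{5.10}$$

*Step 4: conclusion.* By (5.6) and the Markov property, it suffices to prove (5.2) and (5.3) for a walk that starts at a time $s\le\eta n/2$ from a site $y\in A\cap B(v,M)$ of the parity of $s$, and is conditioned to stay in $A$ up to time $n$. The law of $X_t$ is then proportional to
$$\mathsf P_A^{t-s}(y,z)\sum_{z'}\mathsf P_A^{n-t}(z,z').$$
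For $k\ge\eta n/2$, the error term in (5.8) is at most $\phi(y)e^{-\sqrt n}$, by (5.10). This has three consequences, uniformly in $s$ and $y$.

- For $\eta n\le t\le n$, the probability that $X_t=z$ is at most $n(\phi(z)+e^{-\sqrt n})$. With (5.9) and a union bound, this proves (5.2) for large enough $c_7$.
- For $\eta n\le t\le(1-\eta)n$, the law of $X_t$ is within $o(1)$ in total variation of $2\phi^2$, restricted to the parity class of $t$.
- The law of $X_n$ is within $o(1)$ of the normalized restriction of $\phi$ to the parity class of $n$.

After rescaling, the indicator of a parity class converges weakly-$*$ to $\frac12$. So (5.3) follows from the convergence (5.7) in $L^2$ and in $L^1$.

It remains to check (5.1). The last limit follows from (5.7), because $\phi$ vanishes on $\mathcal I$ and $\varphi_{\mathbb B}>0$ inside $\mathbb B$. Next, (3.2) at the scale $n^{1-\eta}$ and (5.4) show that $|v|>n^{1-\eta}$ with probability tending to $1$. Then (5.6), (G2) and (1.3) give
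$$Z_n/2\le n^c\exp\{-c_2(|v|-M)-\lambda(A)(1-\eta)n\}.$$
Hence $c_2|v|\le(\eta+o(1))\,n\lambda_n$. Since $\eta$ is arbitrary and $|x_n-v|\le5\ell$, the first two limits follow. $\square$

**Remark 5.2.** 1) By (5.1), the interlacements occupy a vanishing fraction of the selected ball. For independent obstacles, a slightly smaller concentric ball is entirely free of obstacles [6]. We have not proved the corresponding statement here.

2) For $u>u_*$ the walk is confined to a finite cluster, so the problem degenerates. The critical level $u=u_*$ is not covered. Neither are levels that tend to $0$ with $n$, which [3] also considers in the annealed setting.

3) The bounds in (5.1) leave open the exact order of $|x_n|$. Finding it would presumably require the tail of $\Lambda_0$ with much greater precision than Corollary 2.5 provides.
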